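\documentclass[9pt,journal]{IEEEtran}
\usepackage{amssymb,amsmath,cite}
\newtheorem{Remark}{\bf Remark}[section]
\newtheorem{Theorem}{\bf Theorem}[section]
\newtheorem{Lemma}{\bf Lemma}[section]
\newtheorem{Assumption}{\bf Assumption}[section]
\newenvironment{Proof}{\noindent{\em Proof:\/}}{\hfill $\Box$\par}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{One Motor Suffices: Fixed-time Synchronization of Uncertain Underactuated Euler-Lagrange Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies global fixed-time synchronization of Euler-Lagrange agents with unknown parameters and any number of passive joints. Under a rank condition imposed at only one configuration, every accessible agent can be steered between any two states in any given time. Under the same condition, a distributed controller synchronizes a directed network exactly, by any assigned deadline, if and only if the agents are accessible and the motion of the leader is feasible for them. These conditions are then examined for serial manipulators with any number of revolute joints. For almost every such manipulator with viscous joint friction, and for every frictionless point-mass pendulum, one motor at the base is enough. If the base is passive, no uniform settling time exists even when all the other joints are driven.
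\end{abstract}

\section{Introduction}

Fixed-time control strengthens finite-time control \cite{bhat} by asking for one bound on the settling time that is valid for all initial states \cite{polyakov}. Consensus protocols with this property are available for second-order and nonlinear agents \cite{zuo,du}. For uncertain mechanical agents, finite-time consensus was obtained in \cite{huang}. Dong and Chen \cite{dong} achieved fixed-time synchronization over directed graphs by combining a distributed observer with robust backstepping. Later work on Euler-Lagrange systems addresses prescribed-time distributed optimization \cite{zlz}, continuous adaptive finite-time control \cite{cruz} and funnel control without velocities \cite{paul}. These designs use a motor at every joint, so that unwanted forces can be cancelled or dominated.

Much less is known when some joints are passive. There are asymptotic synchronization results \cite{nair}, swing-up strategies \cite{spong} and finite-time designs for particular plants \cite{ghommam}. For global fixed-time control, even existence is unclear, since an arbitrarily fast motion of the passive links must be corrected within a bounded time.

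The closest earlier results concern controllability. The local theory at zero velocity is due to Lewis and Murray \cite{lewis}. Kobayashi and Yoshikawa \cite{kobayashi} showed that a gravity-free planar arm with exactly one passive joint is controllable if and only if its first joint is driven. Single-motor pendulums were studied through their linearization in \cite{liu}, and globally but in unrestricted time in \cite{kayumov}. Beauchard and Pozzoli \cite{beauchard} recently showed that, under a rank condition, quadratic Lie brackets are the only possible obstacle to small-time global controllability. With a single motor such brackets are present. They will be overcome here by large, fast excursions.

This paper gives three results.
\begin{enumerate}
\item Under a rank condition at one configuration, accessibility implies global controllability in every positive time (Theorem~\ref{steer}).
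\item Under the same condition, fixed-time synchronization with unknown parameters is solvable, for every deadline, exactly when two necessary conditions hold (Theorem~\ref{main}). Neither parameter bounds nor persistent excitation is needed.
\item For almost every serial manipulator, with any number of joints and any set of motors, the answer depends only on whether the base joint is driven (Theorem~\ref{serial}).
\end{enumerate}
For instance, one controller with one motor brings an $m$-link point-mass pendulum of unknown masses and lengths from every state to the upright rest position by any deadline. To my knowledge, this was not known for pendulums with several passive links even when the parameters are given.

Several tools are borrowed. Controllability through recurrence is due to Lobry and Bonnard \cite{lobry,bonnard}. Time compression, which makes lower-order forces negligible, is Coron's device from fluid control \cite{coron}. The identifier follows the batch least-squares idea of \cite{karafyllis}, and the observer adapts self-stabilizing breadth-first search \cite{dolev}. Damping the system into a linearly controllable equilibrium is a familiar argument for pendulums; see, e.g., \cite{kayumov}. The rank condition is verified by a joint-locking induction that appears to be new.

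In what follows, $\|\cdot\|$ is the Euclidean norm, $\|\cdot\|_\infty$ is the supremum norm of a signal, $e_1=[1,0,\dots,0]^T$ and $\mathbb{T}^m=\R^m/2\pi\mathbb{Z}^m$. Analytic means real-analytic. Inputs are piecewise continuous and locally bounded.

\section{Problem Formulation}

For $i=1,\dots,N$, agent $i$ has state $x_i=(q_i,\dot q_i)\in\R^{2m}$ and obeys
\begin{equation}\label{el}
M_i(q_i)\ddot q_i+C_i(q_i,\dot q_i)\dot q_i+D_i\dot q_i+G_i(q_i)=B_i\tau_i .
\end{equation}
The known constant matrix $B_i$ has full column rank and may have a single column. The friction matrix $D_i$ is constant, possibly zero, and
\[
C_i(q,\dot q)\dot q=\dot M_i\dot q-\tfrac12\nabla_q(\dot q^TM_i\dot q).
\]
The terms $M_i,D_i,G_i$ depend linearly on an unknown vector $\theta_i$ in a known set $\Theta_i\subset\R^r$, which may be unbounded. The coefficients of this dependence are known, analytic, and $2\pi$-periodic in each coordinate of $q$. For each $\vartheta\in\Theta_i$ the matrix $M_i$ is symmetric positive definite, and the corresponding system \eqref{el} is called an \emph{admissible model}. The index $i$ is dropped when one agent is discussed.

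On bounded time intervals, the kinetic energy $K=\frac12\dot q^TM\dot q$ satisfies $|\dot K|\le c(1+K)$. Hence solutions never escape in either time direction.

The leader, agent $0$, is
\begin{equation}\label{leader}
\dot\eta_0=S(\eta_0),\quad q_0=E(\eta_0),\quad \eta_0\in\R^n,
\end{equation}
where $S$ and $E$ are known and analytic and $S$ is complete. This includes the linear leader of \cite{dong}. Write $x_0=(q_0,\dot q_0)=X(\eta_0)$. Agent $i$ measures its own state and receives messages from its in-neighbors $\mathcal N_i$ in a digraph $\mathcal G$ on $\{0,\dots,N\}$. The agents share a clock and know $N$.

{\bf Fixed-time synchronization problem:} Given $T>0$, find a distributed control law, independent of the $\theta_i$, such that
\begin{equation}\label{goal}
x_i(t)=x_0(t),\quad t\ge T,\quad i=1,\dots,N,
\end{equation}
for all $\theta_i\in\Theta_i$ and all initial states of the agents, the controllers and the leader.

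Lyapunov stability is treated separately in Theorem~\ref{stab}.

\begin{Assumption}\label{tree}
Every node of $\mathcal G$ can be reached from node $0$.
\end{Assumption}

Full actuation will be replaced by a condition on $M$ and $B$ alone. For functions $f,g$ of $q$, put
\[
\langle f,g\rangle=\nabla f^TM^{-1}\nabla g .
\]
Let $\mathcal F$ be the smallest set of functions that contains the components of $B^Tq$ and is closed under this bracket. Let
\[
\Sigma=\{q:\ \mathrm{span}\{\nabla f(q):f\in\mathcal F\}\ne\R^m\}.
\]

\begin{Assumption}\label{rank}
For each admissible model, $\Sigma\ne\R^m$.
\end{Assumption}

\begin{Remark}\label{remrank}
The set $\Sigma$ is closed and periodic. Under Assumption~\ref{rank} it lies in the zero set of a nonzero analytic determinant, so it has measure zero. The bracket represents the symmetric product of gradient fields \cite{crouch}. Thus Assumption~\ref{rank} is the condition of \cite{lewis} for accessibility from rest in the absence of $G$ and $D$, required at just one configuration.
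\end{Remark}

The leader is \emph{feasible} for a model $\vartheta$ if the left side of \eqref{el} lies in the range of $B$ along every motion $q_0$ of \eqref{leader}. The input producing that motion is then unique. It is denoted by $\tau^0(\eta_0,\vartheta)$, and is analytic in $\eta_0$ and linear in $\vartheta$.

Three classical facts will be used; see also \cite[Chs.~5 and 8]{agrachev}. Consider an analytic system $\dot x=f_0(x)+\sum_ju_jf_j(x)$ with unrestricted inputs on a connected manifold of dimension $d$. Call a point \emph{regular} if the Lie algebra generated by $f_0,f_1,\dots$ spans the tangent space there. Call the system \emph{accessible} if all points are regular. The \emph{orbit} of a point consists of the points obtained from it by following constant-input flows for positive or negative times.

\begin{Lemma}\cite{nagano,sussmann}\label{orb}
The orbits are connected and partition the state space, and each trajectory stays in one orbit. An orbit is open if and only if it contains a regular point, and then all its points are regular.
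\end{Lemma}

\begin{Lemma}\cite{krener}\label{kre}
Let $x$ be regular and $\delta>0$. There are constant inputs $u^1,\dots,u^d$ and durations $s_j^*>0$, with $\sum_js_j^*<\delta$, such that the state reached from $x$ by holding each $u^j$ in turn for time $s_j$ has an invertible Jacobian in $s$ at $s^*$. The same holds in reversed time.
\end{Lemma}

\begin{Lemma}\cite{lobry,bonnard}\label{rec}
If the system is accessible, $f_0$ is complete and the recurrent points of $f_0$ are dense, then any point can be steered to any other by a piecewise constant input.
\end{Lemma}

\section{Distributed Observer Design}

Fix $h>0$ and put $t_k=kh$. Each follower holds an estimate $\eta_i\in\R^n$ and an integer counter $a_i\ge1$, while $a_0\equiv0$. Between sampling instants, $\dot\eta_i=S(\eta_i)$. At each $t_k$, $k\ge1$, all followers simultaneously select an index $j\in\mathcal N_i\cup\{i\}$ with the smallest counter and set
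\begin{equation}\label{obs}
\eta_i^+=\eta_j,\qquad a_i^+=a_j+1 .
\end{equation}

\begin{Lemma}\label{lemobs}
Under Assumption~\ref{tree}, $\eta_i(t)=\eta_0(t)$ for all $i$ and $t\ge t_N$, whatever the initial estimates and counters.
\end{Lemma}

\begin{Proof}
We claim that, after $k$ updates, $a_i\le k$ implies $\eta_i=\eta_0$, and that $a_i\le k$ for every node within distance $k$ of the leader. For $k=0$ both statements concern only the leader.

If a follower has $a_i\le k$ after update $k$, it has copied from a node whose counter was at most $k-1$. That estimate was exact by induction. A follower within distance $k$ has an in-neighbor within distance $k-1$, so its new counter is at most $k$. This proves the claim, and all distances are at most $N$.
\end{Proof}

\section{Adaptive Controller Design}

We first show that a known model can be steered anywhere within one sampling period, and then remove the knowledge of the parameters. The starting point is the force-free system
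\begin{equation}\label{kin}
M(q)\ddot q+C(q,\dot q)\dot q=Bu .
\end{equation}

\begin{Lemma}\label{lemkin}
If $\Sigma\ne\R^m$, then \eqref{kin} has an open orbit $\Omega$ containing $(\R^m\setminus\Sigma)\times\R^m$. Any state of $\Omega$ can be steered to any other by a piecewise constant input.
\end{Lemma}

\begin{Proof}
In the coordinates $(q,p)$, $p=M\dot q$, the drift is the Hamiltonian field of $K=\frac12p^TM^{-1}p$. The input fields are, up to sign, the Hamiltonian fields of the components of $B^Tq$. For functions $f,g$ of $q$, the Poisson bracket gives
\[
\{f,K\}=\nabla f^TM^{-1}p,\qquad \{g,\{f,K\}\}=\langle f,g\rangle .
\]
The Lie algebra therefore contains the Hamiltonian fields of $f$ and $\{f,K\}$ for every $f\in\mathcal F$.

If $q\notin\Sigma$, choose $f_1,\dots,f_m\in\mathcal F$ with independent gradients at $q$. The $2m$ functions $f_j$ and $\{f_j,K\}$ have independent differentials at $(q,p)$ for every $p$. So the connected set $\{q\}\times\R^m$ is covered by disjoint open orbits, and hence lies in one of them.

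The metric $M$ is complete. By the Hopf-Rinow theorem, any two configurations are joined by a geodesic, which is a motion of \eqref{kin} with $u=0$. Hence a single open orbit $\Omega$ contains the fibers over all $q\notin\Sigma$. Translations by $2\pi\mathbb Z^m$ permute the orbits and preserve $\Sigma$, so they preserve $\Omega$.

Let $\bar\Omega$ be the image of $\Omega$ in $\mathbb T^m\times\R^m$. The drift preserves volume and the compact sets $\{K\le c\}$. By Poincar\'e's theorem, its recurrent points are dense in $\bar\Omega$. Lemma~\ref{rec} shows that the system is controllable on $\bar\Omega$.

It remains to lift this property to $\Omega$. Write $x\to y$ if a piecewise constant input steers $x$ to $y$, and suppose that $x\to y$ in $\Omega$. Fix $q^*\notin\Sigma$. Controllability on $\bar\Omega$ provides $\kappa,\kappa'\in2\pi\mathbb Z^m$ with
\[
(q^*+\kappa,0)\to x\to y\to(q^*+\kappa',0).
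\]
Equation \eqref{kin} is invariant under time reversal, so $(q^*+\kappa',0)\to(q^*+\kappa,0)$. Consequently $y\to x$. The relation $\to$ is thus symmetric on $\Omega$, and every state of $\Omega$ reaches its whole orbit.
\end{Proof}

\begin{Theorem}\label{steer}
Consider a model \eqref{el} with $\Sigma\ne\R^m$, and let $T>0$.
\begin{enumerate}
\item[(a)] Any two states whose configurations are outside $\Sigma$ can be joined in time exactly $T$ by a piecewise constant input.
\item[(b)] If the model is accessible, the same holds for any two states in $\R^{2m}$.
\end{enumerate}
\end{Theorem}

\begin{Proof}
(a) Let $x^a(t)$ be the motion with $\tau=0$ that leaves the given initial state at time $0$. Let $x^b(t)$ be the motion with $\tau=0$ that reaches the given final state at time $T$. Both are analytic in $t$. Each has a configuration outside $\Sigma$ at one instant, and hence at all but isolated instants. Choose $t'\in(0,T)$ at which both configurations, say $q^a$ and $q^b$, are outside $\Sigma$.

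Apply Lemma~\ref{kre} to \eqref{kin} at $(q^a,0)$. By Lemma~\ref{lemkin}, a fixed piecewise constant input takes the state reached with durations $s^*$ to $(q^b,0)$. For $s\in\R^{2m}$ near $s^*$, let $u_s$ consist of the first $2m$ pieces with durations $s$, followed by this fixed input. Let $\sigma(s)$ be its total duration. The fixed input acts on the state by a diffeomorphism, so the endpoint of $u_s$ still has an invertible Jacobian in $s$ at $s^*$.

In the time variable $(t-t')/\varepsilon$ and with $\tau=u/\varepsilon^2$, equation \eqref{el} becomes
\begin{equation}\label{scaled}
Mq''+C(q,q')q'+\varepsilon Dq'+\varepsilon^2G(q)=Bu .
\end{equation}
Its state is $\Delta_\varepsilon x$, where $\Delta_\varepsilon(q,v)=(q,\varepsilon v)$. System \eqref{scaled} is defined for all real $\varepsilon$ and equals \eqref{kin} at $\varepsilon=0$. Let $\Phi(\varepsilon,s,y)$ be its endpoint from $y$ under $u_s$, and consider
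\begin{equation}\label{match}
\Phi\big(\varepsilon,s,\Delta_\varepsilon x^a(t')\big)=\Delta_\varepsilon x^b\big(t'+\varepsilon\sigma(s)\big).
\end{equation}
Both sides are smooth in $(\varepsilon,s)$. At $\varepsilon=0$ the equation reads $\Phi(0,s,(q^a,0))=(q^b,0)$, and $s^*$ is a nondegenerate solution. The implicit function theorem gives a solution $s(\varepsilon)$ for all small $\varepsilon$.

Take $\varepsilon>0$ so small that $t'+\varepsilon\sigma(s(\varepsilon))<T$. Apply zero input until $t'$, then the rescaled input $u_{s(\varepsilon)}/\varepsilon^2$, and then zero input again. By \eqref{match}, the state passes from the motion $x^a$ to the motion $x^b$.

(b) The set $\Sigma\times\R^m$ has empty interior. By Lemma~\ref{kre}, the initial state can be steered outside this set in time less than $T/2$. Likewise, the final state can be reached from outside it in time less than $T/2$. Apply (a) on the remaining interval.
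\end{Proof}

\begin{Remark}\label{cost}
For two fixed states with distinct configurations outside $\Sigma$, the least peak torque has exact order $T^{-2}$ as $T\to0$, regardless of the number of passive joints.

For the upper bound, take $t'=0$ in \eqref{match} and replace $x^b(\cdot)$ by the fixed target. The duration $\varepsilon\sigma(s(\varepsilon))$ then takes every small positive value, and the torque is $O(\varepsilon^{-2})$. For the lower bound, the energy balance gives $\|\dot q\|\le c(1+T\|\tau\|_\infty)$ on $[0,T]$ for $T\le1$. The distance between the configurations is therefore at most $cT(1+T\|\tau\|_\infty)$. This lower bound also applies under full actuation.
\end{Remark}

We now construct the controller. Suppose that Assumption~\ref{rank} holds, that every admissible model is accessible, and that the leader is feasible for each of them. Set
\begin{equation}\label{period}
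L=2r+1,\qquad h=\frac{T}{N+2L}.
\end{equation}

\emph{Identifier.} For $t\in[t_k,t_{k+1}]$, put $z(t)=\int_{t_k}^tB\tau$ and define $W(t)\in\R^{m\times r}$ by
\[
W(t)\vartheta=\big[M\dot q\big]_{t_k}^{t}+\int_{t_k}^t\Big(D\dot q+G-\tfrac12\nabla_q(\dot q^TM\dot q)\Big).
\]
The right side is evaluated along the measured motion, with parameter $\vartheta$. No acceleration is needed. Let
\begin{align*}
&P_k=\int_{t_k}^{t_{k+1}}W^TW,\qquad y_k=\int_{t_k}^{t_{k+1}}W^Tz,\\
&\mathcal A_k=\{\vartheta\in\R^r:P_k\vartheta=y_k\}.
\end{align*}
Since $z=W\theta$, the affine space $\mathcal A_k$ contains $\theta$. Moreover, $\vartheta\in\mathcal A_k$ if and only if $W\vartheta\equiv z$. This says that the measured motion and input satisfy \eqref{el} with parameter $\vartheta$ on that interval.

The agent stores the latest $L$ pairs $(P_j,y_j)$. The initial contents, indexed by $j<0$, and the initial estimate $\hat\theta_0\in\Theta$ are arbitrary. At $t_k$, $k\ge1$, form
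\begin{equation}\label{id}
\Theta^k=\Theta\cap\mathcal A_{k-L}\cap\dots\cap\mathcal A_{k-1}.
\end{equation}
Keep $\hat\theta_k=\hat\theta_{k-1}$ if this point belongs to $\Theta^k$ or if $\Theta^k$ is empty. Otherwise its distance from $\Theta^k$ is positive, since it lies outside one of the closed sets $\mathcal A_j$. In that case choose $\hat\theta_k\in\Theta^k$ within twice this distance.

\emph{Control law.} On $[t_k,t_{k+1})$, agent $i$ applies
\begin{equation}\label{law}
\tau(t)=\tau^0(\eta_i(t),\hat\theta_k)+u_k(t).
\end{equation}
Here $u_k$ is selected at $t_k$ from the set $\mathcal U_k$ of corrections for which \eqref{law} steers the model $\hat\theta_k$ from $x_i(t_k)$ to $X(\eta_i(t_{k+1}^-))$. The selection satisfies
\begin{equation}\label{opt}
\|u_k\|_\infty\le2\inf_{u\in\mathcal U_k}\|u\|_\infty .
\end{equation}
The target is known at $t_k$, and $\mathcal U_k$ is nonempty by Theorem~\ref{steer}. If the infimum is zero, continuous dependence on the input gives $0\in\mathcal U_k$. So the selection is always possible. By feasibility, $u_k=0$ whenever $x_i(t_k)=X(\eta_i(t_k))$.

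\begin{Theorem}\label{main}
Under Assumptions~\ref{tree} and \ref{rank}, the following are equivalent.
\begin{enumerate}
\item[(i)] For every admissible model, initial state and motion of the leader, some input makes $q=q_0$ for all large $t$.
\item[(ii)] Every admissible model is accessible, and the leader is feasible for it.
\item[(iii)] The fixed-time synchronization problem is solvable for every $T>0$.
\end{enumerate}
When they hold, \eqref{obs} and \eqref{period}--\eqref{opt} solve the problem.
\end{Theorem}

\begin{Proof}
Clearly (iii) implies (i). Under (i), each motion of the leader satisfies the feasibility condition for large $t$, and hence for all $t$ by analyticity. Fix one such motion. It is a trajectory of the model, and every state lies in its orbit. That orbit is $\R^{2m}$, so Lemma~\ref{orb} gives (ii).

Assume (ii). The input of an agent is bounded on each sampling interval, so the closed-loop solution exists for all $t\ge0$. Put $k_0=\max\{N,L\}$. For $k\ge k_0$, Lemma~\ref{lemobs} gives $\eta_i=\eta_0$. The memory also contains only measured data, so $\theta\in\Theta^k$ and hence $\hat\theta_k\in\Theta^k$.

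Call an index $k\ge k_0$ \emph{good} if $\hat\theta_k\in\mathcal A_k$. The true motion on $[t_k,t_{k+1}]$ then solves the model used for planning. By uniqueness it is the planned motion, and $x_i(t_{k+1})=x_0(t_{k+1})$.

Let $V_k=\bigcap_{j=k_0}^{k-1}\mathcal A_j$, with $V_{k_0}=\R^r$. These nested affine spaces contain $\theta$. By \eqref{id}, $\hat\theta_k\in V_k$ for $k_0\le k\le k_0+L$. If such a $k$ is not good, then $\dim V_{k+1}<\dim V_k$. At most $r$ of these $2r+2$ indices therefore fail to be good. Splitting them into $r+1$ consecutive pairs, we find good indices $k$ and $k+1$ with $k+1\le k_0+L$.

Put $\vartheta=\hat\theta_{k+1}$. As $k$ is good, $x_i(t_{k+1})=x_0(t_{k+1})$, and so $u_{k+1}=0$. As $k+1$ is good, the true agent follows the leader on $[t_{k+1},t_{k+2}]$ under the input $\tau^0(\eta_0,\vartheta)$. Thus
\begin{equation}\label{ff}
\tau^0(\eta_0(t),\vartheta)=\tau^0(\eta_0(t),\theta)
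\end{equation}
on this interval. Both sides are analytic in $t$, so \eqref{ff} holds for all $t$.

Suppose that $j\ge k+1$, $x_i(t_j)=x_0(t_j)$ and $\hat\theta_j=\vartheta$. Then $u_j=0$, and \eqref{ff} keeps the agent on the leader until $t_{j+1}$. This motion also solves the model $\vartheta$, so $\vartheta\in\mathcal A_j$ and $\hat\theta_{j+1}=\vartheta$. By induction, $x_i(t)=x_0(t)$ for all $t\ge t_{k+1}$. Finally, $t_{k+1}\le(N+2L)h=T$.
\end{Proof}

\begin{Remark}
The proof that (i) implies (ii) does not use Assumption~\ref{rank}. By Remark~\ref{remrank}, that assumption is therefore itself necessary for models with $G=0$ and $D=0$. When $B_i=I_m$, Assumption~\ref{rank} and condition (ii) hold automatically. This recovers \eqref{goal} in the setting of \cite{dong} for analytic, periodic, linearly parameterized models, by a sampled rather than time-invariant law.
\end{Remark}

\begin{Theorem}\label{stab}
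Let the conditions of Theorem~\ref{main} hold, and initialize the stored pairs at zero. Fix the true parameters and a motion of the leader. Suppose that the linearization of each agent along this motion is controllable on each sampling interval. Then, as the initial values of the errors $x_i-x_0$, $\eta_i-\eta_0$ and $\hat\theta_i-\theta_i$ tend to zero, so do their suprema over $t\ge0$.
\end{Theorem}

\begin{Proof}
After $T$, the first two errors vanish and the parameter estimates are constant. It suffices to consider the finitely many intervals in $[0,T]$.

Each $\eta_i(t)$ is the image of one of the points $\eta_j(0)$ under the flow of $S$, so the observer errors tend uniformly to zero. With zero initial memory, $\theta\in\Theta^k$ for every $k\ge1$. Each update thus multiplies the parameter error by at most three, and the parameter errors also tend uniformly to zero.

Suppose that $x_i(t_k)\to x_0(t_k)$. The planned endpoint is a $C^1$ function of the initial state, the observer state, the parameter and the correction $u$. At zero error and $u=0$ it equals the target. Its derivative in $u$ is onto there, by linear controllability. The implicit function theorem shows that the infimum in \eqref{opt} tends to zero. Hence \eqref{law} tends uniformly to $\tau^0(\eta_0,\theta)$, and $x_i\to x_0$ uniformly on $[t_k,t_{k+1}]$. Induction on $k$ completes the proof.
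\end{Proof}

\section{Serial Manipulators}

We now verify the hypotheses for chains of $m\ge2$ links connected by revolute joints to a fixed base. The coordinates $q_j$ are the joint angles, and $B$ selects the driven joints. Gravity is a fixed vector $\gamma$ of length $g>0$, and $D=\mathrm{diag}(d_1,\dots,d_m)$. The entries of $M$ and $G$ are trigonometric polynomials of degree at most two in each angle. Their coefficients, together with the $d_j$, can serve as $\theta$, so the geometry may be unknown as well as the masses.

The basic case is the \emph{point-mass pendulum}. It moves without friction in a vertical plane and consists of massless rods of lengths $\ell_j>0$ with masses $\mu_j>0$ at their far ends. It hangs straight down at $q=0$. Let $\nu_j$ be the unit vector along rod $j$, and put $\bar\mu_j=\sum_{k\ge j}\mu_k$.

\begin{Lemma}\label{lock}
Every point-mass pendulum with $B=e_1$ satisfies $\Sigma\ne\R^m$.
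\end{Lemma}

\begin{Proof}
We allow the first link to be any rigid hub with moment of inertia $I>0$ about the base and with the second joint at distance $\ell_1>0$. We use induction on $m$, the case $m=1$ being trivial. The idea is to show that $\mathcal F$ detects the hypersurface $q_2=0$, and then to lock the second joint there.

\emph{Step 1.} We have
\[
\frac1{\langle q_1,q_1\rangle}=\frac1{(M^{-1})_{11}}=\min\{v^TMv:\ v_1=1\}.
\]
For $v_1=1$, the velocities $w_2,\dots,w_m\in\R^2$ of the masses are restricted only by the rigidity of the rods:
\[
\nu_2^Tw_2=\ell_1\sin q_2,\qquad \nu_j^T(w_j-w_{j-1})=0,\quad j\ge3 .
\]
Let $\rho(q)$ be the minimum of $\sum_{j\ge2}\mu_j\|w_j\|^2$ under these constraints, with $\ell_1\sin q_2$ replaced by $1$. The constraints are linearly independent at every $q$, so $\rho$ is positive and analytic. Therefore
\begin{equation}\label{chi}
\frac1{\langle q_1,q_1\rangle}=I+\ell_1^2\chi^2,\qquad \chi=\sqrt\rho\,\sin q_2 .
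\end{equation}

\emph{Step 2.} Let $\varrho$ be the largest dimension of the span of the gradients of $\mathcal F$. It is attained on an open dense set $U$. The open set $O=\{\nabla\chi\ne0\}$ contains $Q=\{q_2=0\}$. Call an analytic function on $O$ \emph{dependent} if its gradient lies in that span at every point of $O\cap U$.

Near a point of $O\cap U$, choose $f_1,\dots,f_\varrho\in\mathcal F$ with independent gradients. A function is dependent near this point exactly when it is locally a function of $f_1,\dots,f_\varrho$. For two such functions,
\[
\langle\alpha,\beta\rangle=\sum_{j,k}\frac{\partial\alpha}{\partial f_j}\frac{\partial\beta}{\partial f_k}\langle f_j,f_k\rangle .
\]
Dependent functions are thus closed under the bracket. They are also closed under sums, products and division by nonvanishing members.

By \eqref{chi}, $\nabla\chi$ lies in the span wherever $\chi\ne0$. The span varies continuously on $U$, so the same holds throughout $U$. Hence $\chi$ is dependent.

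\emph{Step 3.} The metric induced on $Q$ is that of a chain with $m-1$ links. Its hub has inertia $I+\mu_2(\ell_1+\ell_2)^2$ and radius $\ell_1+\ell_2$. Denote its bracket and its family of functions by $\langle\cdot,\cdot\rangle'$ and $\mathcal F'$. Removing the normal components of the gradients gives
\[
\langle\alpha|_Q,\beta|_Q\rangle'=\Big(\langle\alpha,\beta\rangle-\frac{\langle\alpha,\chi\rangle\langle\chi,\beta\rangle}{\langle\chi,\chi\rangle}\Big)\Big|_Q .
\]
Since $q_1$ and $\chi$ are dependent, every member of $\mathcal F'$ is the restriction of a dependent function.

By induction, $m-1$ of these restrictions have independent differentials at some point of $Q$. Together with $\chi$, their extensions are $m$ dependent functions with independent gradients at that point. The gradients remain independent on a neighborhood, and this neighborhood meets $U$. Hence $\varrho=m$.
\end{Proof}

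For accessibility we use the following observation. An equilibrium with controllable linearization is a regular point. The regular points form an open periodic set, which is a union of orbits by Lemma~\ref{orb}. So a model is accessible if, from every state, some trajectory accumulates modulo $2\pi$ at such an equilibrium.

\begin{Lemma}\label{pend}
Every point-mass pendulum with $B=e_1$ is accessible. Its linearization is controllable at each equilibrium with all rods vertical.
\end{Lemma}

\begin{Proof}
At such an equilibrium, take the horizontal displacements $\zeta_j$ of the masses as coordinates. The linearization is
\[
\mu_j\ddot\zeta_j=k_{j+1}(\zeta_{j+1}-\zeta_j)-k_j(\zeta_j-\zeta_{j-1})\pm\delta_{j1}\tau/\ell_1 ,
\]
where $\zeta_0=0$, $k_{m+1}=0$ and $k_j=\pm g\bar\mu_j/\ell_j\ne0$. This is a tridiagonal chain with nonzero couplings, driven at one end, so it is controllable (cf.~\cite{liu}).

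Now apply $\tau=-\kappa q_1-\dot q_1$ with $\kappa>g\ell_1\bar\mu_1$. The mechanical energy plus $\kappa q_1^2/2$ is proper on $\R\times\mathbb T^{m-1}\times\R^m$ and has derivative $-\dot q_1^2$. By LaSalle's principle, the limit set of each trajectory contains a motion with constant $q_1$. This motion is analytic in $t$ and has bounded velocities.

Along it, let $Y_k$ be the position of mass $k$, and let $F_j$ be the tension in rod $j\ge2$. Then
\[
F_j\nu_j=\sum_{k\ge j}\mu_k(\gamma-\ddot Y_k).
\]
Hence $F_j$ is analytic, and $F_j\nu_j$ has time average $\bar\mu_j\gamma\ne0$. In particular, $F_j\not\equiv0$. The moment balance of the first link is
\[
-\kappa q_1-g\ell_1\mu_1\sin q_1+\ell_1F_2\sin q_2=0 .
\]
The term $F_2\sin q_2$ is the component of $F_2\nu_2$ normal to the first rod, so its average is $-g\bar\mu_2\sin q_1$. Thus $\kappa q_1+g\ell_1\bar\mu_1\sin q_1=0$, which forces $q_1=0$.

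It follows that $F_2\sin q_2\equiv0$. By analyticity, rod $2$ is vertical and mass $2$ is at rest. Then $F_3\nu_3=F_2\nu_2-\mu_2\gamma$ is vertical, so rod $3$ is vertical, and so on. The motion is an equilibrium with all rods vertical, and the observation above applies.
\end{Proof}

A general spatial manipulator is specified at $q=0$ by the direction $z_j\in\mathbb S^2$ of each axis, a point $o_j$ on it, and the mass $\mu_j$, first moment $c_j$ and second moments of each link. All are taken in the fixed frame. These data form a point $\xi$ of the connected analytic manifold $\mathcal P=(\mathbb S^2\times\R^{13})^m$. The functions $M$ and $G$ are analytic in $(\xi,q)$ on all of $\mathcal P\times\R^m$. Physical manipulators form an open subset, and ``almost every'' refers to volume on $\mathcal P$. For planar arms, all $z_j$ equal one fixed horizontal vector, and volume is taken in the remaining data.

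\begin{Theorem}\label{serial}
Let $m\ge2$, and let any nonempty set of joints be driven.
\begin{enumerate}
\item[(a)] If joint $1$ is passive, then for every serial manipulator, motion of the leader and $T>0$, some initial state cannot be steered to $x_0(T)$ in time $T$.
\item[(b)] If joint $1$ is driven, then Assumption~\ref{rank} and accessibility hold for every point-mass pendulum. For any fixed $d_1,\dots,d_m>0$, they also hold for almost every spatial manipulator and almost every planar arm.
\end{enumerate}
The models in (b) can therefore be steered between any two states in any time. Under Assumption~\ref{tree}, a network whose admissible models are of this kind can be synchronized to any feasible leader by any deadline.
\end{Theorem}

\begin{Proof}
(a) The matrix $M$ does not depend on $q_1$. The first row of \eqref{el} is therefore
\[
\frac{d}{dt}\big((M\dot q)_1+d_1q_1\big)=-G_1(q).
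\]
The quantity in parentheses changes by at most $T\sup|G_1|$ in time $T$, whereas its initial value can be arbitrarily large.

(b) Extra motors enlarge both $\mathcal F$ and the Lie algebra, so we may take $B=e_1$. Pendulums are covered by Lemmas~\ref{lock} and \ref{pend}. Fix one of them, with data $\xi^*\in\mathcal P$.

\emph{Rank condition.} Choose $m$ iterated brackets whose Jacobian determinant is nonzero for $\xi^*$ at some configuration $q^*$. After multiplication by a power of $\det M$, this determinant at $q^*$ is an analytic function on $\mathcal P$. It is not identically zero, so it is nonzero almost everywhere.

\emph{Balanced manipulators.} Replace the coordinates $c_j$ by $b_j=\sum_{k\ge j}(c_k-\mu_ko_j)$. Then
\[
G_j(\xi,0)=-\gamma^T(z_j\times b_j).
\]
Let $\mathcal B$ be the set where $G_j(\xi,0)=0$ for all $j\ge2$. These are the manipulators that the base motor can hold at $q=0$.

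Each equation involves its own pair $(z_j,b_j)$. Its solution set consists of a plane bundle over the sphere without its two vertical points, and two pieces of codimension two on which $z_j$ is vertical. Thus $\mathcal B$ is the union of a connected analytic manifold $\mathcal B_0$ of codimension $m-1$ and finitely many manifolds of codimension at least $m$.

The Kalman determinant of the linearization at $q=0$, multiplied by a power of $\det M$, is analytic on $\mathcal B_0$. It does not vanish identically. Indeed, $\xi^*\in\mathcal B_0$, and multiplying all its masses by $\lambda$ amounts to dividing the friction and the input by $\lambda$. Lemma~\ref{pend} then gives controllability for large $\lambda$. So the set $\mathcal B^*\subset\mathcal B_0$ where this function is nonzero has full measure in $\mathcal B_0$.

\emph{The exceptional set.} Let $\Psi_q\xi$ be the data of the manipulator $\xi$ recorded in configuration $q$ instead of $0$. This only shifts the zero of each joint angle. The map is analytic, and $\Psi_{-q}$ is the inverse of $\Psi_q$. Define
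\[
\mathcal Z=\{\Psi_{-q}\xi':\ \xi'\in\mathcal B\setminus\mathcal B^*,\ q_1=-G_1(\xi',0)\}.
\]
This is a smooth image of $\R^{m-1}\times(\mathcal B\setminus\mathcal B^*)$. The manifold $\R^{m-1}\times\mathcal B_0$ has the dimension of $\mathcal P$, and $\R^{m-1}\times(\mathcal B_0\setminus\mathcal B^*)$ is null in it. The remaining pieces have smaller dimension. Hence $\mathcal Z$ is null.

\emph{Accessibility.} Take a physical $\xi\notin\mathcal Z$ and apply $\tau=-q_1$. The mechanical energy plus $q_1^2/2$ is proper on $\R\times\mathbb T^{m-1}\times\R^m$ and has derivative $-\dot q^TD\dot q$. By LaSalle's principle, each trajectory accumulates modulo $2\pi$ at a rest point $(\bar q,0)$ with $G(\xi,\bar q)=-\bar q_1e_1$.

Then $\xi'=\Psi_{\bar q}\xi$ belongs to $\mathcal B$, and $\bar q_1=-G_1(\xi',0)$. Since $\xi\notin\mathcal Z$, we have $\xi'\in\mathcal B^*$. The linearization at $(\bar q,0)$ is therefore controllable, and accessibility follows from the observation before Lemma~\ref{pend}.

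The planar family contains $\xi^*$ and is preserved by $\Psi_q$. The same proof applies to it, with $\mathcal B=\mathcal B_0$. The last assertions follow from Theorems~\ref{steer} and \ref{main}.
\end{Proof}

\begin{Remark}
The upright rest position is feasible for all point-mass pendulums. Taking $\Theta$ to contain all of them gives the swing-up result stated in the Introduction, and Lemma~\ref{pend} verifies the linearization hypothesis of Theorem~\ref{stab}. A freely swinging leader is also allowed, provided that its motions are feasible for the followers. By Theorem~\ref{main}, this restriction cannot be avoided.
\end{Remark}

\begin{Remark}
The rank condition does not involve friction. Theorem~\ref{steer}(a) thus applies to almost every frictionless manipulator with a base motor. I have not proved that such a manipulator is also accessible at the states over its null set $\Sigma$, except for point-mass pendulums and the arms of the next section.
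\end{Remark}

\section{An Example}

Take the six two-link arms of \cite{dong}, with $D=0$, the Coriolis term determined by $M$, and
\begin{align*}
M&=\begin{bmatrix}\theta_1+\theta_2+2\theta_3\cos q_2&\theta_2+\theta_3\cos q_2\\ \theta_2+\theta_3\cos q_2&\theta_4\end{bmatrix},\\
G&=g\begin{bmatrix}\theta_5\cos q_1+\theta_6\cos(q_1+q_2)\\ \theta_6\cos(q_1+q_2)\end{bmatrix}.
\end{align*}
Subscripts now denote components. As there, let $\theta_1\in[6,8]$, $\theta_2\in[0.8,1]$, $\theta_3\in[1,1.4]$, $\theta_4=5.96$, $\theta_5\in[1.5,2]$ and $\theta_6\in[1,1.3]$. The leader $\dot\eta_0=0$, $q_0=(\eta_0,\pi/2-\eta_0)$ prescribes a posture with the outer link upright.

First remove the elbow motors, so that each agent is a Pendubot. The leader is feasible because $G_2(q_0)=0$. The function $\langle q_1,q_1\rangle=\theta_4/\det M$ is a nonconstant function of $q_2$. Assumption~\ref{rank} therefore holds, and $q_2$ takes only isolated values on $\Sigma$.

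By Theorem~\ref{steer}(a), the states outside $\Sigma\times\R^2$ lie in one orbit and so are regular. From a nonregular state, $q_2$ would thus stay constant under every input. The first equation would become $M_{11}\ddot q_1+G_1=\tau$, so $q_1$ could be brought to rest at any angle. The second equation would then give $\cos(q_1+q_2)=0$ for every $q_1$, which is impossible. Hence every model is accessible.

Theorem~\ref{main} applies with $N=r=6$ and $h=T/32$, on any graph satisfying Assumption~\ref{tree}. For the linearization, take the deviation $u$ of $\ddot q_1$ as the input and let $\varphi$ be the deviation of $q_1+q_2$. Then
\[
\theta_4\ddot\varphi-\theta_6g\varphi=(\theta_4-M_{12})u .
\]
Since $M_{12}\le2.4<\theta_4$, this equation and the double integrator for $q_1$ form a controllable system. Theorem~\ref{stab} applies as well.

If the base motors are removed instead, each agent is an Acrobot. Every controller then needs at least the time $|(M\dot q)_1(0)|/((\theta_5+\theta_6)g)$ to reach the leader, and this is unbounded over the initial states.

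\section{Conclusion}

Global fixed-time synchronization of uncertain Euler-Lagrange agents does not require full actuation. Under a one-point rank condition, it is possible by every deadline exactly when the agents are accessible and the leader is feasible. For almost every serial manipulator with joint friction, a base motor is both necessary and sufficient. The controller assumes exact measurements and solves a boundary value problem at each sampling instant. Efficient computation of that solution and robustness to persistent noise remain open.

\end{document}
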